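\documentclass[aps,prd,onecolumn,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Supermassive Neutron Stars for GW190814 in Extended Gravity Compatible with Laboratory Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lighter component of GW190814, with mass $2.50$--$2.67\,M_\odot$, has been interpreted as a neutron star of $f(R)=R+\alpha R^2$ gravity. The required couplings exceed the torsion-balance limit by at least fifteen orders of magnitude. We prove that the gain in mass does not require a large coupling at low curvature. Given a static star of the quadratic model with positive curvature, and under explicit conditions, we construct a ghost-free and tachyon-free $f(R)$ whose quadratic coupling is arbitrarily small below an explicit threshold. This theory has an exact, asymptotically flat solution with the same interior. In the cases of interest the mass changes by less than $0.002\,M_\odot$. Applied to published models, this gives non-rotating stars of $2.65$ and $2.76\,M_\odot$ for an equation of state limited to $2.52\,M_\odot$ in General Relativity. For general equations of state and either sign of the curvature, we also prove that a single untuned $f(R)$ with arbitrarily small low-curvature coupling approximates the stellar sequence of the limit $\alpha\to\infty$, with a universal leading-order bound on the loss of mass.
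\end{abstract}

\maketitle

\section{Introduction}

The maximum mass of a neutron star (NS) is fixed jointly by the equation of state (EoS) of dense matter and by the theory of gravity. An object heavier than General Relativity (GR) allows for a given EoS therefore tests both. The event GW190814 may contain such an object, since its secondary has a mass of $2.50$--$2.67\,M_\odot$ \cite{Ligo}.

Extended Theories of Gravity \cite{Reviews} offer one interpretation. Astashenok, Capozziello, Odintsov and Oikonomou \cite{ACOO} found numerically that $f(R)=R+\alpha R^2$ gravity supports stars in this range. For the GM1 EoS and $\alpha\simeq5.5\ {\rm km}^2$, the static limit rises from $2.39$ to $2.50\,M_\odot$, and rotation at $700$~Hz takes it to $2.63\,M_\odot$. The same authors later treated EoS with constant sound speed \cite{Causal}. The largest gain reported for static stars of this model is about $10\%$, approached as $\alpha\to\infty$ \cite{YDKS}.

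These solutions belong to theories that experiment excludes. The quadratic model has a scalar force of range $\sqrt{6\alpha}$, and torsion balances require $\alpha\lesssim10^{-10}$--$10^{-9}\ {\rm m}^2$ \cite{Kapner,NJ}. It has been suggested that weak-field limits may not apply in a more general $f(R)$ theory \cite{NJ,YDKS}. However, the usual chameleon mechanism \cite{KW} makes the scalar heavier in dense matter, which is the opposite of what is needed. Kumaran and Lopes \cite{KL} have recently noted that it generally screens the NS interior, and they leave laboratory compatibility as a separate question.

Several related directions have been explored. An additional axion field can enlarge the effective $R^2$ coupling inside the star \cite{Axion}. Cubic and non-integer powers of $R$ have been studied perturbatively or numerically \cite{Cubic,Cui}, and $f(R)$ has been reconstructed from a prescribed stellar profile \cite{NKN}. Solar System tests and NSs are treated in Ref.~\cite{GS}, but with two different Lagrangians. To our knowledge, no stable-sign metric $f(R)$ theory, meaning one with $f_R>0$ and $f_{RR}>0$, has been shown to satisfy the laboratory bound and also retain the gain in mass.

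Here we construct such theories. The main difficulty is an exponentially growing mode outside the star \cite{KT}, because of which a tiny change of $f$ can destroy asymptotic flatness. We control it with an overshoot--undershoot argument of the kind used by Coleman for vacuum bubbles \cite{Coleman}, keeping the self-gravity of the scalar. The work is analytic, and all stellar masses quoted come from the literature.

Section II gives the structure equations, the two classes of models and the two theorems. The proofs are in Sec.~III. Section IV applies them to GW190814, and Sec.~V concludes.

\section{The stellar structure equations in $f(R)$ gravity}

We take $G=c=1$, signature $(-,+,+,+)$, and the action
\begin{equation}
{\cal A}=\frac1{16\pi}\int d^4x\sqrt{-g}\,f(R)+{\cal A}_{\rm matter}.
\end{equation}
We call $f$ \emph{admissible} if it is $C^2$ on an open interval containing $R=0$, with
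\begin{equation}
f(0)=0,\qquad f_R(0)=1,\qquad f_R>0,\qquad f_{RR}>0 .
\end{equation}
The inequalities are the usual conditions against ghosts and tachyons \cite{Reviews}. Define
\begin{equation}
\Phi=e^s=f_R,\qquad V(\Phi)=R\Phi-f,\qquad U(s)=V/\Phi^2 .
\end{equation}
Then $V_\Phi=R$, $V_{\Phi\Phi}>0$ and $V(1)=V_\Phi(1)=0$. Conversely, every such $V$ defines an admissible $f$. Convexity gives $0\le V\le(\Phi-1)V_\Phi$. Since $U_s=(\Phi V_\Phi-2V)/\Phi^2$, it follows that
\begin{equation}\label{sign}
U>0,\qquad sU_s>0\qquad\text{for } 0<|s|<\ln2 .
\end{equation}

For a static spherical star, write the Einstein-frame metric as
\begin{equation}
\Phi\,g_{\mu\nu}dx^\mu dx^\nu=-e^{2\nu}dt^2+\frac{dx^2}{F}+x^2d\Omega^2,\qquad F=1-\frac{2m}{x},\qquad e^{\nu}=e^{\delta}\sqrt F .
\end{equation}
The physical areal radius is $r=e^{-s/2}x$. We describe the EoS by non-negative functions $\rho(h)$ and $p(h)$ of the enthalpy $h=\int dp/(\rho+p)$. The density is positive for $h>0$ and piecewise Lipschitz, with finitely many jumps. The surface is the first zero of $h$, and there is vacuum beyond it.

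With a prime denoting $d/dx$, put
\begin{equation}
y=-x^2Fs',\qquad E=\tfrac32Fs'^2-U .
\end{equation}
The modified Tolman--Oppenheimer--Volkoff equations, Eqs.~(2.17)--(2.20) of Ref.~\cite{YDKS}, become
\begin{align}
m'&=4\pi x^2e^{-2s}\rho+\frac{3y^2}{8x^2F}+\frac{x^2U}{4},\label{eqm}\\
(e^\delta y)'&=\frac{x^2e^\delta}{3}\left[8\pi e^{-2s}(\rho-3p)-U_s\right],\label{eqy}\\
\delta'&=\frac{3y^2}{4x^3F^2}+\frac{4\pi x e^{-2s}(\rho+p)}{F},\label{eqd}\\
\nu'&=\frac{m+4\pi x^3e^{-2s}p+x^3E/4}{x^2F},\qquad h'=-\nu'+\frac{s'}2 .\label{eqh}
\end{align}
Two consequences will be used:
\begin{align}
(x^2e^\delta F\nu')'&=x^2e^\delta\left[4\pi e^{-2s}(\rho+3p)-U/2\right],\label{komar}\\
E'&=-3Fs'^2\left(2/x+\nu'\right)\qquad\text{in vacuum}.\label{eqE}
\end{align}
A \emph{star} is a solution with a regular centre, a finite radius $r_s$ and $F>0$, such that $s\to0$, $\nu\to0$ and $m\to M<\infty$ at infinity. For admissible $f$ the scalar decays exponentially (Lemma~\ref{land}), so $M$ is also the mass of the physical metric.

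Both classes of models below satisfy
\begin{equation}\label{low}
f(R)=R+\alpha_0R^2\qquad\text{for } |R|\le R_*\equiv8\pi\rho_* ,
\end{equation}
with $\alpha_0>0$ as small as desired. In the theory $R+\alpha_0R^2$ one has $6\alpha_0\Box R=R-8\pi(\rho-3p)$. For static ordinary matter the maximum principle then gives $0\le R\le8\pi\max\rho$. Every such configuration with $\rho\le\rho_*$ is therefore also an exact solution of the theory $f$. Torsion balances see only $\alpha_0$ if $\rho_*$ exceeds laboratory densities, which are below $23\ {\rm g\,cm^{-3}}$. For example, $\alpha_0=10^{-12}\ {\rm m}^2$ gives a range of $2.4\ \mu$m.

\subsection{The model with two quadratic regimes}

For $f=R+\alpha R^2$, with $L=\sqrt{6\alpha}$, one has
\begin{equation}\label{star}
\Phi=1+2\alpha R,\qquad U=\frac{3}{2L^2}(1-e^{-s})^2,\qquad U_s=e^{-2s}R .
\end{equation}
The first result changes this theory only at curvatures that occur far outside the star.

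\begin{theorem}\label{T1}
Consider a star of the theory $R+\alpha R^2$ with mass $M$, radius $r_s$, surface redshift $z_s$ and surface curvature $R_s$. Let $R_\dagger$ be its curvature at $x=12L$. Assume that
\begin{equation}\label{hyp}
3M\le r_s\le2.5L,\qquad R\ge R_\dagger>0\ \text{ throughout the matter}.
\end{equation}
Put $R_*=R_\dagger/100$. For every $0<\alpha_0\le10^{-4}\alpha$ there is a smooth admissible $f$ with
\begin{equation}
f=R+\alpha_0R^2\quad(R\le R_*),\qquad f=R+\alpha R^2\quad(R\ge R_\dagger),
\end{equation}
which has a star identical to the given one on $x\le12L$, up to the normalization of time. Its mass $\widetilde M$ and the threshold satisfy
\begin{equation}\label{T1b}
|\widetilde M-M|\le10^{-4}L,\qquad
R_*\ge1.5\times10^{-10}\,\frac{r_s^2}{L^2}\,\frac{R_s}{1+z_s}.
\end{equation}
\end{theorem}

Lemma~\ref{prof} shows that the curvature condition is automatic when the sound speed obeys $c_s^2\le1/3$.

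\subsection{The threshold model}

The second result needs neither a sign condition nor any adjustment of $f$ to a particular star. Call a star with $U\equiv0$ \emph{massless}. These are the stars of Brans--Dicke theory with $\omega=0$.

\begin{theorem}\label{T2}
Fix an EoS and a massless star with mass $M_\infty=\lim m$, radius $r_\infty$ and central enthalpy $h_c$ not at a density jump. Let $I\subset(0,\infty)$ be a compact interval whose interior contains $1$ and all values of $\Phi$ in this solution. There are constants $R_0,C>0$ with the following property. If $R_1\le R_0$, and $f$ is admissible with $f_R$ taking every value in $I$ at curvatures $|R|\le R_1$, then $f$ has a star with the same $h_c$ and
\begin{align}
&|M-M_\infty|+|r_s-r_\infty|\le CR_1^{1/3},\label{T2a}\\
&M\ge M_\infty\left[1-\left(\tfrac{9}{16}R_1M_\infty^2\right)^{1/3}\right]-CR_1^{2/3}.\label{T2b}
\end{align}
The constants do not depend on $f$. They are uniform on compact families of such massless stars.
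\end{theorem}

Applied to $R+\alpha R^2$, the theorem identifies the massless stars with the limit $\alpha\to\infty$, as observed numerically in Ref.~\cite{YDKS}. However, it allows $f_{RR}(0)$ to be arbitrarily small. For stars with $\Phi<2$ it applies to
\begin{equation}\label{model}
f(R)=R+\alpha_0R^2+2R_1\left[\max\left(\frac{|R|}{R_1}-\frac12,\,0\right)\right]^4 ,
\end{equation}
restricted to the interval where $f_R>0$. This function satisfies Eq.~\eqref{low} with $R_*=R_1/2$, and its derivative covers $(0,2)$ within $|R|\le R_1$.

\section{Asymptotically flat neutron stars in $f(R)$ gravity}

\subsection{The exterior problem}

Let ${\cal C}$ be the closed set of vacuum states with $sy\ge0$ and $E\ge0$. Outside ${\cal C}$ one has $s\neq0$.

\begin{lemma}\label{land}
Let $f$ be admissible. Take vacuum data at $x_1$ with $|s_1|<\ln2$, $m_1>0$ and $m_1+\frac34|s_1y_1|<x_1/2$.

(a) While the solution stays in ${\cal C}$, $|s|$ and $|y|$ do not increase, and $0\le m-m_1\le\frac34|s_1y_1|$. If it stays in ${\cal C}$ for all $x\ge x_1$, it is asymptotically flat, and $s$ and $y$ decay exponentially.

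(b) Otherwise, assign it the type $+$ or $-$ according to the sign of $s$ just after it first leaves ${\cal C}$, or at $x_1$ if it starts outside. If the data and the potential vary continuously over a parameter interval and both types occur, then some member stays in ${\cal C}$.

(c) Every star lies in ${\cal C}$ on any vacuum interval $[x,\infty)$ where $|s|<\ln2$. For the quadratic model this holds in the whole exterior.
\end{lemma}

\emph{Proof.} (a) Monotonicity follows from Eqs.~\eqref{sign}, \eqref{eqy} and \eqref{eqd}. With $E\ge0$, Eq.~\eqref{eqm} gives $0\le m'\le\frac34|y||s'|$. This proves the mass bound and keeps $F$ away from zero, so the solution continues as long as it is in ${\cal C}$. If it never leaves, then $s'^2\ge2U/3\ge cs^2$ for some $c>0$, and $s$ decays exponentially. So does $y$, because $|y|$ is monotone and $|s'|\ge|y|/x^2$. Finally, $m$ and $\delta$ converge.

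(b) A state with $s=E=0$ has $y=0$ and belongs to the Schwarzschild solution. Any other solution in ${\cal C}$ has $y\ne0$ and $\nu'>0$, so $E'<0$ by Eq.~\eqref{eqE}. It can leave only when $s$ crosses zero with $E>0$, or when $E$ crosses zero with $s\neq0$. Both crossings are transversal. The two types are therefore disjoint open sets of parameters, and they cannot cover an interval if both are non-empty.

(c) If $sy<0$ at some large $x$, Eq.~\eqref{eqy} makes $|s|$ grow from there on, contrary to $s\to0$. Thus $sy\ge0$ at large $x$, so $y$ is bounded and $U$ is monotone there. Since $x^2U$ is integrable by Eq.~\eqref{eqm}, we get $x^3E\to0$. Hence $2/x+\nu'>0$ at large $x$, and $E$ decreases to zero, so $E\ge0$. Now integrate inwards. We have $m>0$ because $m'\ge0$ from the centre. Therefore $|s|$, $|y|$ and $E$ cannot decrease inwards while $sU_s\ge0$. For the potential \eqref{star} this sign holds for all $s$. \hfill$\square$

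\subsection{Proof of Theorem \ref{T1}}

\emph{Step 1: the data at $x_1=12L$.} By Lemma~\ref{land}(c) and $R_s>0$, the exterior has $s>0$, $y>0$ and $E\ge0$. Denote surface values by $x_s$, $s_s$, $\Phi_s$. The Cauchy--Schwarz inequality and Eq.~\eqref{eqm} give
\begin{equation}
s_s^2\le\int_{x_s}^\infty x^2Fs'^2dx\int_{x_s}^\infty\frac{dx}{x^2F}
\le-\frac43\ln\left(1-\frac{2M}{x_s}\right)\le-\frac43\ln\left(1-\frac23e^{-s_s/2}\right).
\end{equation}
For $s_s\ge0.9$ the right side is below $0.74<0.9^2$. Hence $s_s<0.9$, $\Phi_s<2.5$ and $x_s<4L$.

The condition $E\ge0$ gives $\Phi'\le-(\Phi-1)/L$, so $s\le1.5\,e^{4-x/L}$ in the exterior. Since $y$ decreases, $s(11L)\ge y_1/(144L)$. Therefore
\begin{equation}\label{data}
s_1<5.1\times10^{-4},\qquad y_1<0.2L,\qquad \tfrac34s_1y_1<10^{-4}L .
\end{equation}
By Eq.~\eqref{hyp}, $s\ge s_1$ on all of $x\le x_1$. We shall change $U$ only for $s<s_1$, so this region remains an exact solution. If the new continuation stays in ${\cal C}$, Lemma~\ref{land}(a) places both $M$ and $\widetilde M$ in $[m_1,m_1+10^{-4}L]$. That is the first bound in Eq.~\eqref{T1b}.

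\emph{Step 2: energy loss in the tail.} Let $d\ell=dx/\sqrt F$ and $U_0=3s_1^2/(2L^2)$, and define
\begin{equation}
\sigma=\frac{s}{s_1},\qquad u=\frac{U}{U_0},\qquad v=L\left|\frac{d\sigma}{d\ell}\right|,\qquad \eta=\frac{E}{U_0}=v^2-u .
\end{equation}
Equation \eqref{eqE} becomes
\begin{equation}\label{fric}
\frac{d\eta}{d\sigma}=2bv,\qquad b=\frac Lx\,\frac{2-3m/x+x^2E/4}{\sqrt F}.
\end{equation}
For any admissible potential and any continuation in ${\cal C}$, Eq.~\eqref{data} and $M\le2.5L/3$ give $m/x<0.07$ and $0\le x^2E<5\times10^{-4}$. Squaring shows that $2-t\le(2-3t)/\sqrt{1-2t}\le2$ for $0\le t\le4/9$. Thus
\begin{equation}
1.93\,L/x\le b\le b_0\equiv0.167 .
\end{equation}

We derive two bounds on the initial value $\eta_1$, which is the same for all our potentials. First, suppose that the solution is not of type $-$. Then $\eta$ reaches zero at some $\sigma_0\ge0$, possibly only as $x\to\infty$. On $(\sigma_0,1)$ we have $v\ge\sqrt u$ and $u_\sigma\ge0$, so
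\[
v_\sigma=\frac{u_\sigma}{2v}+b\le(\sqrt u)_\sigma+b_0 .
\]
Hence $v\le\sqrt u+b_0\sigma$, and Eq.~\eqref{fric} gives
\begin{equation}\label{up}
\eta_1\le2b_0\int_0^1\sqrt u\,d\sigma+b_0^2 .
\end{equation}
Second, suppose that the solution stays in ${\cal C}$ down to some $\sigma_0$. From $v\ge\sqrt u$ and $dx\le d\ell$,
\begin{equation}\label{lo}
\eta_1\ge3.86\int_{\sigma_0}^1\frac{\sqrt u\,d\sigma}{12+T(\sigma)},\qquad T(\sigma)=\int_\sigma^1\frac{d\sigma'}{\sqrt{u(\sigma')}} .
\end{equation}

Both bounds apply to the original star, with $\sigma_0=0$. There $0.999\,\sigma\le\sqrt u\le\sigma$, so $T\le1.002\ln(1/\sigma)$. The mean of $\ln(1/\sigma)$ with weight $2\sigma\,d\sigma$ is $1/2$. Using Jensen's inequality in Eq.~\eqref{lo}, we find
\begin{equation}\label{window}
0.154<\frac{1.93\times0.999}{12.51}\le\eta_1\le b_0+b_0^2<0.195 .
\end{equation}

\emph{Step 3: potentials of opposite type.} Let $s_*=\ln(1+2\alpha_0R_*)$. Take the potential of $R+\alpha_0R^2$ for $s\le s_*$, and that of $R+\alpha R^2$ for $s\ge s_1$. Since $2\alpha R_\dagger=e^{s_1}-1$, the end data of the gap satisfy
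\begin{equation}
\sigma_*<1.01\times10^{-6},\qquad 0<u_\sigma(\sigma_*)<0.0201,\qquad 0.999<u(1)\le1,\qquad u_\sigma(1)>1.998,
\end{equation}
and $0<u(\sigma_*)\le\sigma_*u_\sigma(\sigma_*)$. The slope of the chord across the gap lies strictly between the two end slopes. The gap can therefore be filled by a smooth convex function. The filling can be chosen uniformly close to the chord, or uniformly close to the maximum of the two end tangents. Every convex filling is increasing, and it gives an admissible $f$ because
\[
V_{\Phi\Phi}=U_{ss}+3U_s+2U>0 .
\]

The maximum of the tangents is at most $\max\{0.0201\sigma,\,1-1.998(1-\sigma)\}$. These two lines cross below $\sigma=0.505$, and
\[
\frac43\left(\sqrt{0.0201}\,(0.505)^{3/2}+\frac1{1.998}\right)<0.736 .
\]
So there is a filling $u_-$ with $2\int_0^1\sqrt{u_-}\,d\sigma<0.74$. For it, Eq.~\eqref{up} would give $\eta_1<0.152$, contrary to Eq.~\eqref{window}. This solution has type $-$.

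Near the chord there is a filling with $u_+\ge0.99\,\sigma$ on $[10^{-3},1]$. On that interval $T\le2.02(1-\sqrt\sigma)$. The mean of $1-\sqrt\sigma$ with weight $\frac32\sqrt\sigma\,d\sigma$ on $[0,1]$ is $1/4$. If the solution stayed in ${\cal C}$ down to $\sigma=10^{-3}$, Eq.~\eqref{lo} and Jensen's inequality would give
\[
\eta_1\ge3.86\times0.994\left(\frac{2/3}{12.505}-2\times10^{-6}\right)>0.204 ,
\]
where the subtracted term bounds the part $\sigma<10^{-3}$ of the integral. This also contradicts Eq.~\eqref{window}. This solution has type $+$.

All the fillings $(1-t)u_-+tu_+$, $0\le t\le1$, are smooth and convex. By Lemma~\ref{land}(b), one of them gives a solution that stays in ${\cal C}$. It is the required star.

\emph{Step 4: the threshold.} Return to the exterior of the original star. Put $\gamma=\partial_\ell\ln(x^2e^\nu)>0$ and $k=-s_\ell/s$. The radial Ricci equation reads
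\[
\gamma_\ell=-\nu_\ell^2-2x_\ell^2/x^2-\tfrac32s_\ell^2-\tfrac12U\le0 .
\]
The scalar equation is $s_{\ell\ell}+\gamma s_\ell=U_s/3\le s/L^2$, so $k_\ell\ge k(k-\gamma)-L^{-2}$. If $k>\gamma+1/L$ anywhere, then $k$ diverges at finite $\ell$, which is impossible because $s>0$. Hence $k\le\gamma+1/L$. Integrating, and using $\nu(x_1)\le0$,
\begin{equation}\label{tail}
s_1\ge s_s\,e^{-\Delta\ell/L}\,\frac{x_s^2e^{\nu(x_s)}}{(12L)^2},
\end{equation}
where $\Delta\ell$ is the distance from $x_s$ to $x_1$.

For $0\le t\le2/3$ one has $(1-t)^{-1/2}\le1+1.1t$. With $\xi=x_s/(12L)$ and $M\le x_s/3$, this gives
\[
\Delta\ell\le12L\left[1+\xi\left(0.734\ln\xi^{-1}-1\right)\right]<13L ,
\]
since the term containing $\xi$ is at most $0.07$. Now insert $x_s^2e^{\nu(x_s)}=\Phi_s^{3/2}r_s^2/(1+z_s)$, $\Phi_s^{3/2}s_s\ge2\alpha R_s$ and $2\alpha R_\dagger\ge s_1$ in Eq.~\eqref{tail}. Because $e^{-13}/14400>1.5\times10^{-10}$, the second bound in Eq.~\eqref{T1b} follows. \hfill$\square$

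\medskip
The next lemma reduces the curvature condition in Eq.~\eqref{hyp} to a condition at the centre.

\begin{lemma}\label{prof}
In a star of the theory $R+\alpha R^2$, suppose that $\tau=\rho-3p$ is non-decreasing for $x<x_\tau$ and non-increasing for $x>x_\tau$. Then $R$ never passes from decreasing to increasing, so the curvature condition reduces to $R(0)\ge R_\dagger>0$. If $x_\tau=0$ and $\tau\not\equiv0$, this condition always holds. That includes every star with $c_s^2\le1/3$, $\tau\not\equiv0$ and outwardly decreasing pressure.
\end{lemma}

\emph{Proof.} The function $W=e^\delta y$ has the sign of $-R'$ and vanishes at the centre. By Eq.~\eqref{eqy}, $W'$ has the sign of $8\pi\tau-R$.

A maximal interval of increase of $R$ cannot begin at $a\ge x_\tau$. On it, $8\pi\tau-R$ would be decreasing, and negative arbitrarily near $a$. Then $W$ would stay negative, and $R>8\pi\tau\ge0$ would increase forever.

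A maximal interval of decrease cannot end at or before $x_\tau$. On it, $W$ would be positive and vanish at both ends, although $8\pi\tau-R$ is increasing.

Together these statements prove the first claim. If $x_\tau=0$, then $R$ is non-increasing and tends to zero. It is strictly positive by the strong maximum principle for $6\alpha\Box R-R=-8\pi\tau\le0$. \hfill$\square$

\subsection{Proof of Theorem \ref{T2}}

Fix a unit of length and put $\varepsilon=R_1^{1/3}$. For $\Phi\in I$ we have $|V_\Phi|\le R_1$ and $V\le R_1|\Phi-1|$, so
\begin{equation}\label{small}
0\le U\le C\varepsilon^3|s|,\qquad |U_s|\le R_1(1+C|s|).
\end{equation}

\emph{Step 1: the interior.} The massless equations are invariant under $(x,m,y,\Phi)\to\kappa(x,m,y,\Phi)$. The rescaled solution, marked by a superscript $0$, has mass $\kappa M_\infty$ and $s^0(\infty)=\ln\kappa$. Take $|\ln\kappa|\le\Lambda\varepsilon$, with $\Lambda$ fixed below. Solve the equations of the theory $f$ with the same central data, and let $\Delta$ denote the difference from the rescaled solution. Fix an exterior radius $x_a$ beyond which $|s^0|<\frac12\ln2$.

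In the unknowns $(m/x^2,y/x^2,s,h)$, Eqs.~\eqref{eqm}--\eqref{eqh} integrated from the centre form a Volterra system. Its kernels, $1$ and $(x'/x)^2$, are bounded, and its nonlinearities are Lipschitz between density jumps. In the massless star, Eqs.~\eqref{eqy} and \eqref{komar} give
\[
(x^2e^\delta Fh')'=-8\pi x^2e^{\delta-2s}\left(\tfrac23\rho+p\right).
\]
Thus $h'<0$, and the jumps and the surface are crossed transversally.

Treat $U$ and $U_s$ as sources of size $O(\varepsilon^3)$ in the massless system. Gronwall's inequality, applied between successive crossings, shows that the differences on $[0,x_a]$ and the shifts of the crossing radii are $O(\varepsilon^3)$. No bound on $U_{ss}$ enters. For each fixed $f$ the solution is continuous in $\kappa$, because $U_s$ is locally Lipschitz.

\emph{Step 2: shooting.} In vacuum, the massless equations for $m$ and $y$ do not contain $s$, and their Lipschitz constant is $O(x^{-2})$. Let $D=|\Delta m|+|\Delta y|$. While $D\le1$, $F\ge F^0/2$ and $\Phi\in I$, we have $D'\le Cx^{-2}D+C\varepsilon^3x^2$ and $|\Delta s'|\le Cx^{-2}D$. Hence
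\begin{equation}\label{D}
D\le C\varepsilon^3x^3,\qquad |\Delta s|\le C\varepsilon^3x^2 .
\end{equation}
For a small fixed $\theta$ and small $\varepsilon$, these bounds keep the three conditions valid up to $x_1=\theta/\varepsilon$. There $y$ and $m$ are bounded, $s=\ln\kappa+O(\varepsilon)$, and Lemma~\ref{land} applies.

While the continuation stays in ${\cal C}$, $s$ can change by at most $|y_1|/(x_1\inf F)=O(\varepsilon)$. None of these constants depends on $\Lambda$, once $\varepsilon$ is small enough. For large $\Lambda$, the choices $\ln\kappa=\pm\Lambda\varepsilon$ therefore have types $\pm$. By Lemma~\ref{land}(b), an intermediate $\kappa$ gives a star.

For this star $|s|\le C(x^{-1}+\varepsilon)$. Equations \eqref{eqm}, \eqref{small} and \eqref{D} give
\[
|\Delta m(x_1)|\le C\varepsilon^3+C\int_{x_a}^{x_1}\left(x^{-2}D+\varepsilon^3x^2|s|\right)dx=O(\varepsilon).
\]
Beyond $x_1$, both $m$ and $m^0$ change by $O(\varepsilon)$. Together with $\kappa=1+O(\varepsilon)$, this proves Eq.~\eqref{T2a}.

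\emph{Step 3: the leading constant.} For all $x\ge x_a$ we now have $D\le C\min(\varepsilon^3x^3,1)$, so $\int_{x_a}^\infty x^{-3}D\,dx=O(\varepsilon^2)$. Equations \eqref{eqy} and \eqref{eqd} then give
\[
\Delta y=-J+O(\varepsilon^2),\qquad J(x)=\frac13\int_{x_a}^x x'^2U_s\,dx' .
\]
By Lemma~\ref{land}(c), $s$ keeps one sign on $[x_a,\infty)$, so $|J|$ is non-decreasing. Since $y\to0$, its limit is $|y^0(\infty)|+O(\varepsilon^2)$.

Integrate Eqs.~\eqref{eqy} and \eqref{komar} for the massless solution and use $|\rho-3p|\le\rho+3p$. This gives $|y^0(\infty)|\le\kappa q$, where $q=2M_\infty/3$. With Eq.~\eqref{small},
\[
|J|\le\min\left\{q+O(\varepsilon),\ \tfrac19R_1x^3+O(\varepsilon^3x^2+\varepsilon^4x^3)\right\}.
\]
Splitting the integral at $x_c=(9q/R_1)^{1/3}$ yields
\begin{equation}
K\equiv\int_{x_a}^\infty\frac{|\Delta y|}{x^2}\,dx\le\frac{3q}{2x_c}+O(\varepsilon^2)=\left(\frac{R_1M_\infty^2}{6}\right)^{1/3}+O(\varepsilon^2).
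\end{equation}
Since $\Delta s'=-\Delta y/x^2+O(x^{-3}D)$ and $\Delta s(\infty)=-\ln\kappa$, we have $|\ln\kappa|\le K+O(\varepsilon^2)$.

In Eq.~\eqref{eqm}, use $U\ge0$, $y^2-(y^0)^2\ge-2|y^0||\Delta y|$ and $|y^0|\le q+O(\varepsilon+x^{-2})$. This gives $\Delta m(\infty)\ge-\frac34qK-O(\varepsilon^2)$. Therefore
\[
M=\kappa M_\infty+\Delta m(\infty)\ge M_\infty\left(1-\tfrac32K\right)-O(\varepsilon^2),
\]
which is Eq.~\eqref{T2b}. All constants are locally uniform in $h_c$, and hence uniform on compact families. \hfill$\square$

\section{Results for GW190814}

Table~\ref{tab} lists static maximum-mass stars computed in Ref.~\cite{Causal}. Their EoS is SLy up to a density $\rho_u$, equal to one or two times the nuclear density $\rho_0$, and has constant sound speed above it. The two couplings correspond to $L=11.4$ and $22.9$~km. All six stars satisfy $3M\le r_s\le2.5L$, and $10^{-4}L<0.002\,M_\odot$.

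\begin{table}[h]
\caption{Masses (in $M_\odot$) and radii from Table I of Ref.~\cite{Causal}. The last column is the lower bound on $\rho_*$ from Eq.~\eqref{T1b}, for $\Phi_s-1\ge10^{-2}$ and $z_s\le1$. The last two rows also require $R(0)\ge R_\dagger>0$.}
\label{tab}
\begin{tabular}{ccccccc}
\hline\hline
$\rho_u$ & $c_s^2$ & $M_{\max}$ in GR & $\alpha$ (km$^2$) & $M$ & $r_s$ (km) & $\rho_*$ (g\,cm$^{-3}$)\\
\hline
$\rho_0$ & $1/3$ & 2.52 & 21.8 & 2.65 & 14.57 & 1400\\
$\rho_0$ & $1/3$ & 2.52 & 87.2 & 2.76 & 14.79 & 90\\
$2\rho_0$ & $1/3$ & 1.92 & 21.8 & 2.04 & 11.54 & 900\\
$2\rho_0$ & $1/3$ & 1.92 & 87.2 & 2.11 & 11.69 & 60\\
$2\rho_0$ & $3/5$ & 2.49 & 21.8 & 2.59 & 12.90 & 1100\\
$2\rho_0$ & $3/5$ & 2.49 & 87.2 & 2.68 & 13.09 & 70\\
\hline\hline
\end{tabular}
\end{table}

In the first four rows $c_s^2\le1/3$ everywhere, so Lemma~\ref{prof} supplies the remaining hypothesis of Theorem~\ref{T1}. Each of these interiors is thus an exact solution of an admissible theory with, say, $\alpha_0=10^{-12}\ {\rm m}^2$. The low-curvature coupling is reduced by nineteen orders of magnitude, while gains of up to $10\%$ over GR are kept. In particular, one obtains a non-rotating star of $2.65\,M_\odot$, inside the GW190814 interval and above the GR limit of its EoS.

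The last column needs the surface value $\Phi_s-1=2\alpha R_s$, which Ref.~\cite{Causal} does not tabulate. We estimate it from the Yukawa profile of Ref.~\cite{KL}, which for heavy stars gives $\Phi_s-1\approx(M/3r_s)e^{-r_s/L}\approx0.02$--$0.05$. The redshifts are about $0.5$. The table uses more conservative values of both, and the bound is linear in $\Phi_s-1$. For the $2.65\,M_\odot$ star, $\rho_*$ exceeds all laboratory densities as long as $\Phi_s-1>2\times10^{-4}$, which is a hundred times below the estimate.

For $c_s^2=3/5$, the trace $\rho-3p$ first rises and then falls outwards. By Lemma~\ref{prof}, the theorem applies if $R(0)\ge R_\dagger>0$. The GM1 star of Ref.~\cite{ACOO} likewise needs a check of its curvature. The central curvatures of these stars are not tabulated, so these applications are conditional.

Theorem~\ref{T2} covers such EoS whatever the sign of the curvature. It shows that the single model \eqref{model} approaches the $\alpha\to\infty$ sequence, which is numerically the most massive of the quadratic family \cite{YDKS}. As an illustration, take $R_1=10^{-13}\ {\rm m}^{-2}$. Then $\rho_*\simeq2.7\times10^9\ {\rm g\,cm^{-3}}$, far above any density in the Solar System. For $M_\infty\le2.7\,M_\odot$, the leading loss in Eq.~\eqref{T2b} is below $1\%$. For comparison, the published limits for $\alpha\to\infty$ are $2.25\,M_\odot$ for SLy and $2.36\,M_\odot$ for APR4 \cite{YDKS}, which are gains of about $10\%$ and $7\%$. We have not evaluated $R_0$ and $C$ for a specific EoS, so this illustration is a leading-order statement, in the small parameter $R_1M_\infty^2\sim10^{-6}$.

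\section{Conclusions}

The increase of the NS mass in $f(R)$ gravity does not require a large value of $f_{RR}(0)$, the quantity bounded in the laboratory. Theorem~\ref{T1} transfers positive-curvature stars of $R+\alpha R^2$ gravity to admissible theories with an arbitrarily small low-curvature coupling. The interior is unchanged and the constants are explicit. Theorem~\ref{T2} does the same asymptotically for whole sequences in the limit $\alpha\to\infty$, for general EoS and without tuning. In both cases the scalar is heavy in vacuum, so the stars carry no long-range scalar field. The conflict with torsion-balance experiments is therefore a property of the quadratic Lagrangian, and not of the $f(R)$ interpretation of GW190814.

The results have limits. The masses do not go beyond those of the quadratic family, so an EoS as soft as SLy still falls short of $2.5\,M_\odot$ in these models. The power law $R^{1+\epsilon}$ used for SLy in Ref.~\cite{ACOO} has $f_R(0)=0$ and is not admissible. Our Lagrangians are phenomenological, and the one in Theorem~\ref{T1} is adjusted to a chosen star. We have proved the existence of static equilibria. Their dynamical stability, their rotating counterparts and the cosmology of these models remain to be studied.

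\end{document}
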